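# EFFECTIVE ADJUNCTION, POINT CONFIGURATIONS, AND SYMMETRIC INVARIANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal constant in the effective adjunction theorem of Prokhorov and Shokurov for lc-trivial fibrations of relative dimension one. If the generic fibre has index $r\ge2$, then $r\cdot\operatorname{lcm}(1,\dots,2r-1)$ times the moduli part is base point free on a birational model of the base. No smaller multiple has integral degree for all fibrations over a curve. In particular, this answers a question of Floris. In higher relative dimension we treat fibres that are hyperplane arrangements: we find the optimal Cartier index and show that, with at most finitely many exceptions, it is also the optimal constant for base point freeness. The proofs express the moduli part through the invariants of a point configuration and then symmetrize these invariants in a prescribed degree.

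## 1. Introduction

This paper concerns the size of the constant in the canonical bundle formula, which we study through the invariant theory of points in projective space. We work over $\mathbb C$.

### 1.1. Effective adjunction.

Let $f:X\to Z$ be a contraction of normal projective varieties and let $B$ be a $\mathbb Q$-divisor on $X$. We call $f:(X,B)\to Z$ an *lc-trivial fibration of index $r$* if its generic fibre is a log canonical pair with effective boundary and

$$K_X+B+\tfrac1r\operatorname{div}\varphi=f^*(K_Z+B_Z+M_Z)\tag{1}$$

for a rational function $\varphi$. Here $B_Z$ is the discriminant and $M_Z$ is the moduli part. The moduli parts on all birational models of $Z$ form a b-divisor $\mathbf M$ (see §2.1). The effective adjunction conjecture [PS09, Conjecture 7.13] predicts that $I\mathbf M$ is b-free for an integer $I$ depending only on the dimension and the horizontal multiplicities of $B$. Our main result gives the best value of $I$, as a function of $r$, when the fibres are curves.

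**Theorem 1.1.** *Let $r\ge2$ and put $I(r):=r\cdot\operatorname{lcm}(1,\dots,2r-1)$. For a positive integer $I$, the following are equivalent:*

(i) *$I\mathbf M$ is b-free for every lc-trivial fibration of index $r$ and relative dimension one;*

(ii) *$I\deg M_Z\in\mathbb Z$ for every such fibration with $Z=\mathbb P^1$, rational fibres, and $(X,B)$ a klt pair;*

(iii) *$I(r)$ divides $I$.*

The values for $r=2,3,4,5$ are $12$, $180$, $1680$ and $12600$.

For fibres of genus one, the constant $12$ goes back to Kodaira and Fujita [Fuj86]. For rational fibres, Prokhorov and Shokurov proved that some $I$ exists, building on Kawamata's use of $\overline M_{0,n}$ [Kaw97]. They did not make it explicit, and they suggested that the sharp value might be $12r$ [PS09, §8, Remark 8.2]. Todorov gave an explicit bound for the denominators of $M_Z$ [Tod10].

Floris showed that no polynomial in $r$ bounds these denominators. She proved that they divide $r\cdot\operatorname{lcm}(1,\dots,2r)$, gave examples for odd $r$ that come within a factor $r$ of this, and asked for the best possible bound [Flo13]. By Theorem 1.1, her bound is optimal unless $r$ is a power of $2$, in which case it is twice the optimum. Moreover, the multiple that clears the denominators is already base point free.

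### 1.2. Hyperplane arrangements.

Fix $m\ge1$ and $r\ge2$. Throughout the paper we write

$$d:=m+1,\qquad n:=rd,\qquad \Lambda_n:=\operatorname{lcm}(1,\dots,n-1).$$

An *arrangement fibration of type $(m,r)$* is an lc-trivial fibration of index $r$ whose geometric generic fibre is $(\mathbb P^m,\frac1r\sum_{i=1}^nH_i)$, where the $H_i$ are hyperplanes, not necessarily distinct. For $m=1$ these are all the lc-trivial fibrations of index $r$ whose fibres are rational curves.

**Theorem 1.2.** *For arrangement fibrations of type $(m,r)$, the following hold.*

(i) *The b-divisor $r\Lambda_n\mathbf M$ is always b-Cartier, and $re\mathbf M$ is b-free for every multiple $e$ of $\Lambda_n$ with $e\ge2^n(n/2)^7$.*

(ii) *If $m=1$ or $n\ge300$, then $r\Lambda_n\mathbf M$ is always b-free.*

(iii) *For each $2\le q\le n-1$ there is such a fibration over $\mathbb P^1$ with $\deg M_Z=\frac1{rq}$. It can be chosen with $B$ effective and $(X,B)$ lc, and with $(X,B)$ klt if $m=1$.*

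By (iii), the constant $r\Lambda_n$ in (i) and (ii) is optimal.

**Remark 1.3.** For the finitely many types with $m\ge2$ and $n<300$, we determine the optimal Cartier index but do not claim that it suffices for base point freeness.

### 1.3. Invariants of point configurations.

Let $R_e$ be the space of $\mathrm{SL}_d$-invariant polynomials in $n$ vectors $x_1,\dots,x_n\in\mathbb C^d$ that have degree $e$ in each vector. The ring $\bigoplus_eR_e$ is the homogeneous coordinate ring of $(\mathbb P^m)^n/\!\!/\mathrm{SL}_d$. We call a subspace of $R_e$ *free* if its elements have no common zero on the semistable locus.

**Theorem 1.4.** *If the space $R_e^{S_n}$ of symmetric invariants is free, then $re\mathbf M$ is b-free for every arrangement fibration of type $(m,r)$.*

The reason is that, once the hyperplanes are ordered by a finite base change, $r\mathbf M$ is the pullback of the GIT polarization. For $m=1$, the moduli part corresponds to a rank one Hodge eigenbundle of a cyclic cover, and the comparison of its class with the GIT polarization on $\overline M_{0,n}$ is known; see [Fed11] and [BG15, Theorem 1.7]. To control denominators we need an equality of divisors that is compatible with Galois descent, and we prove one in §3.

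The remaining task is to construct symmetric invariants of degree exactly $\Lambda_n$. For $m=1$ they are invariants of binary forms. The divisibility restrictions on their degrees were studied in [Dix85, BDP15]. In [Par, Theorem 2.4] it is shown that, in degrees at least $4n^3$, the scalar stabilizer of a point of the quotient is the only obstruction to finding an invariant that is nonzero there. In §4 we give a direct argument for a statement of this kind in every dimension.

## 2. The moduli part

This section rewrites the coefficients of $\mathbf M$ in terms of a pluricanonical form on the generic fibre. The material is standard: see [Amb04] and the weight functions of [MN15].

**2.1. Preliminaries.** Let $E$ be a prime divisor on a normal birational model of $Z$. For a prime divisor $G$ over $X$ that dominates $E$, let $\nu_G$ be its multiplicity in the pullback of $E$, and let $a(G)$ be its log discrepancy with respect to $(X,B)$. The coefficient of $E$ in the discriminant is $1-\inf_Ga(G)/\nu_G$. The pullback of (1) then defines the coefficient $\operatorname{ord}_E\mathbf M$.

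A b-divisor is *b-Cartier* if it is obtained by pullback from a Cartier divisor on some model. It is *b-free* if this Cartier divisor can be taken base point free. Put $K:=\mathbb C(Z)$. For $g_0,\dots,g_N\in K$, not all zero, the b-divisor with coefficients $-\min_i\operatorname{ord}_Eg_i$ is b-free. Indeed, it descends to any model on which $[g_0:\dots:g_N]$ is a morphism, and the $g_i$ generate it there.

**2.2. Weights.** Let $\omega_X$ and $\omega_Z$ be the rational top forms defining $K_X$ and $K_Z$, and set

$$\theta:=\varphi\cdot(\omega_X/f^*\omega_Z)^{\otimes r}.$$

This is a rational $r$-canonical form on the generic fibre, and its divisor there is $-rB$. Choose a rational top form $\eta$ on $Z$ with a simple pole along $E$, and define

$$w_E(\theta):=\inf_G\ \frac{1+\frac1r\operatorname{ord}_G(\theta\otimes\eta^{\otimes r})}{\nu_G}.$$

This depends only on $E$, the extension $\mathbb C(X)/K$, and $\theta$.

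**Lemma 2.1.** *We have:*

(1) *$\operatorname{ord}_E\mathbf M=w_E(\theta)$;*

(2) *$w_E(g\theta)=w_E(\theta)+\frac1r\operatorname{ord}_Eg$ for $g\in K^*$;*

(3) *if $K'/K$ is finite and $E'$ lies over $E$ with ramification index $\epsilon$, then $w_{E'}(\theta)=\epsilon\,w_E(\theta)$.*

*Proof.* Write $D=K_Z+B_Z+M_Z$. By equation (1),

$$a(G)=1+\tfrac1r\operatorname{ord}_G(\theta\otimes\eta^{\otimes r})+\nu_G(\operatorname{ord}_E\omega_Z+1-\operatorname{ord}_ED).$$

Dividing by $\nu_G$ and taking the infimum gives the first claim. The second is clear.

For the third, the pullback of $\eta$ has a simple pole along $E'$. Suppose that $G'$ dominates $E'$ and lies over $G$ with ramification index $\epsilon'$. By the Hurwitz formula, the numerator in the definition of $w_E$ is multiplied by $\epsilon'$, while $\epsilon\nu_{G'}=\epsilon'\nu_G$. Every $G$ lies under such a $G'$, because $\mathbb C(X)$ and $K'$ are linearly disjoint over $K$. □

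## 3. Point configurations

Our goal here is Theorem 1.4. We compute $w_E$ on a model of the arrangement whose reduction along $E$ is semistable. The resulting formula also gives the examples in Theorem 1.2(iii).

**3.1. Semistability.** Let $x=(x_1,\dots,x_n)$ be a configuration of vectors in a $d$-dimensional space over a field containing $\mathbb C$. For a $d$-tuple of indices $A$, let $p_A$ be the corresponding determinant, called a *bracket*. We call $A$ a *basis* of $x$ if $p_A(x)\ne0$. By the first fundamental theorem, the brackets generate the $\mathrm{SL}_d$-invariants. For $P\in R_e$, scalars $c_i$ and $g\in\mathrm{GL}_d$, we have

$$P(c_1gx_1,\dots,c_ngx_n)=(c_1\cdots c_n\det(g)^r)^e\,P(x).\tag{2}$$

For $J\subseteq\{1,\dots,n\}$, let $\operatorname{rk}J$ be the dimension of the span of $\{x_i\}_{i\in J}$. The configuration is *semistable* if

$$|J|\le r\operatorname{rk}J\quad\text{for all }J.\tag{3}$$

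We use two known facts.

* A finite family of vectors can be partitioned into $s$ linearly independent subfamilies if and only if every subfamily $J$ satisfies $|J|\le s\operatorname{rk}J$ [Edm65]. Hence $x$ is semistable if and only if it is a disjoint union of $r$ bases, that is, if and only if some element of $R_1$ is nonzero at $x$. In particular $R_1$ is free, as observed in [How07].
* If the $x_i$ are linear forms defining hyperplanes $H_i$, then (3) holds if and only if $(\mathbb P^m,\frac1r\sum H_i)$ is log canonical [Mus06].

By the Nullstellensatz, a free subspace of $R_e$ has no semistable common zero over any extension of $\mathbb C$.

**3.2. The moduli part of an ordered arrangement.** Let $y_0,\dots,y_m$ be coordinates on $\mathbb P^m$ and put $\Omega:=\sum_j(-1)^jy_j\,dy_0\wedge\dots\wedge\widehat{dy_j}\wedge\dots\wedge dy_m$. To a semistable configuration $\ell=(\ell_1,\dots,\ell_n)$ of linear forms over $K$ we attach the $r$-canonical form

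$$\theta_\ell:=\frac{\Omega^{\otimes r}}{\ell_1\cdots\ell_n}.$$

For $g\in\mathrm{GL}_d(K)$ it satisfies

$$g^*\theta_\ell=\det(g)^r\,\theta_{\ell\circ g}.\tag{4}$$

**Proposition 3.1.** *If $W\subseteq R_e$ is free, then for every $E$,*

$$re\cdot w_E(\theta_\ell)=-\min_{P\in W}\operatorname{ord}_EP(\ell).$$

*Proof.* By (2), (4) and Lemma 2.1, the two sides change in the same way if we rescale the $\ell_i$, change coordinates, or pass to a finite extension of $K$. We use these operations to normalize $\ell$.

For a basis $A$ of $\ell$, let $\mathbf 1_A\in\mathbb Z^n$ be its indicator vector. Since $\ell$ is a disjoint union of $r$ bases, the point $c=(\frac1r,\dots,\frac1r)$ lies in the convex hull of the $\mathbf 1_A$. Consider the lower convex hull of the points $(\mathbf 1_A,\operatorname{ord}_Ep_A(\ell))$, and choose a rational affine function that supports it above $c$. All the $\mathbf 1_A$ have coordinate sum $d$, so this function can be taken linear. Thus there are $t_i\in\mathbb Q$ with

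$$\operatorname{ord}_Ep_A(\ell)\ge\sum_{i\in A}t_i\quad\text{for all }A,$$

and equality holds on a set $\mathcal A$ of bases whose indicator vectors have $c$ in their convex hull.

After a finite extension, the $t_i$ are integers. Divide each $\ell_i$ by the $t_i$-th power of a uniformizer. All brackets are then regular along $E$, and those indexed by $\mathcal A$ are exactly the units. Now take one member of $\mathcal A$ as the system of coordinates. By Cramer's rule, the $\ell_i$ are regular along $E$. Their reduction $\bar\ell$ has $\mathcal A$ as its set of bases. Averaging the inequalities $|A\cap J|\le\operatorname{rk}_{\bar\ell}J$ over $\mathcal A$, with weights representing $c$, shows that $\bar\ell$ is semistable.

Since $W$ is free, the right side of the formula is now $0$. The numerator in the definition of $w_E(\theta_\ell)$ is the log discrepancy of $G$ for the boundary $\frac1r\sum H_i+\mathbb P^m\times E$ on the trivial $\mathbb P^m$-bundle. The reduction is log canonical, so this pair is log canonical over the generic point of $E$ by inversion of adjunction [Kwk07]. The divisor $\mathbb P^m\times E$ has log discrepancy $0$, so the left side is $0$ too. □

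**3.3. Proof of Theorem 1.4.** Choose a finite Galois extension $K'/K$ over which the generic fibre becomes $\mathbb P^m$ and all the hyperplanes are defined. Then $\theta$ becomes $\theta_\ell$ for a semistable configuration $\ell$ over $K'$.

Let $\tau\in\operatorname{Gal}(K'/K)$. Since $\theta$ is defined over $K$, we have $\theta_{\tau\ell}=g^*\theta_\ell$ for some $g\in\mathrm{GL}_d(K')$. By (4) and unique factorization,

$$\tau\ell_i=c_i\,\ell_{\sigma(i)}\circ g,\qquad c_1\cdots c_n\det(g)^r=1,$$

for some permutation $\sigma$ and scalars $c_i$. It follows from (2) that $\tau(P(\ell))=P(\ell)$ for every $P\in R_e^{S_n}$. Thus $P(\ell)\in K$.

Apply Proposition 3.1 over $K'$ with $W=R_e^{S_n}$. By Lemma 2.1,

$$\operatorname{ord}_E(re\mathbf M)=-\min_{P\in W}\operatorname{ord}_EP(\ell)$$

for every prime divisor $E$ over $Z$. Hence $re\mathbf M$ is b-free by §2.1. □

**3.4. Families of small degree.** We next move one hyperplane in a pencil while the others stay in a symmetric position.

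*Proof of Theorem 1.2(iii).* Put $k:=\max(1,\lfloor q/r\rfloor)$, so that $k\le m$. The number $r(k+1)-1-q$ lies between $0$ and $2r-2$. Write it as $a+b$ with $0\le a,b\le r-1$. Consider the following $n$ linear forms, which depend on $[s_0:s_1]\in\mathbb P^1$:

1. the $q$ forms $\sum_{j=0}^k\zeta^jy_j$ with $\zeta^q=1$, together with $a$ copies of $y_0$ and $b$ copies of $y_k$;
2. the form $s_0y_0+s_1y_1$;
3. $r$ copies of each of $y_{k+1},\dots,y_m$.

The forms in the first group are points of a rational normal curve in $\mathbb P^k$, each with multiplicity at most $r-1$. A subspace of dimension $h$, with $1\le h\le k$, therefore contains at most $h(r-1)\le rh-1$ of them. So the first two groups satisfy (3) in $\langle y_0,\dots,y_k\rangle$ and split into $r$ bases of that space. The third group completes these to $r$ bases of the whole space. The configuration is thus semistable for every $[s_0:s_1]$.

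Let $B'$ be $\frac1r$ times the sum of the corresponding divisors in $X'=\mathbb P^m\times\mathbb P^1$. The pair $(X',B')$ plus any fibre is log canonical, by inversion of adjunction. If $m=1$, the generic fibre is klt, so $(X',B')$ is klt. The elements of $R_1$ evaluate to linear forms in $s_0,s_1$ with no common zero. By Proposition 3.1, the moduli part of $(X',B')\to\mathbb P^1$ has degree $\frac1r$.

Let $\xi\in\mu_q$ act by $y_j\mapsto\xi^jy_j$ and $s_1\mapsto\xi^{-1}s_1$. This action preserves $B'$. It is faithful on both factors, hence free in codimension one. The quotient $(X,B)\to Z=\mathbb P^1/\mu_q$ is an arrangement fibration of type $(m,r)$ with the required singularities. By Lemma 2.1(3), its moduli part has degree $\frac1{rq}$. □

In these examples the moving hyperplane has coefficient $\frac1r$, so $r$ is the least possible index.

## 4. Symmetric invariants

We now show that $R_e^{S_n}$ is free when $e$ is a large enough multiple of $\Lambda_n$. Given a configuration, we construct an invariant that vanishes on all its inequivalent reorderings, adjust its degree, and sum over $S_n$.

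**4.1. Stabilizers.** Write $x_\sigma:=(x_{\sigma(1)},\dots,x_{\sigma(n)})$. For a semistable complex configuration $x$, let $\Gamma_x$ be the set of $\sigma\in S_n$ such that $x_\sigma$ is projectively equivalent to $x$. This means that $x_{\sigma(i)}=c_igx_i$ for some $g\in\mathrm{GL}_d$ and $c_i\in\mathbb C^*$.

**Lemma 4.1.** *If $\Lambda_n\mid e$, then $P(x_\sigma)=P(x)$ for all $P\in R_e$ and $\sigma\in\Gamma_x$.*

*Proof.* Put $c=\prod c_i$ and $\chi=c\det(g)^r$. By (2), it suffices to show that $\chi^{\Lambda_n}=1$.

For $P\in R_1$ we have $P(x_{\sigma^k})=\chi^kP(x)$. Since $R_1$ is free, the order of $\chi$ divides that of $\sigma$. The latter divides $\Lambda_n$ unless $\sigma$ is an $n$-cycle. If $\sigma$ is an $n$-cycle, then $cg^nx_i=x_i$ for all $i$, so $cg^n$ is the identity. Hence $\chi^d=\det(cg^n)=1$. Finally, $d\le n-1$ because $r\ge2$. □

**4.2. Adjusting the degree.** Call $J$ *tight* if equality holds in (3). Call a semistable $x$ *polystable* if every basis meets every tight set $J$ in exactly $\operatorname{rk}J$ elements.

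**Lemma 4.2.** *For every semistable $x$ there is a polystable $x'$ with $P(x')=P(x)$ for all $P\in\bigoplus_eR_e$.*

*Proof.* Let $J$ be a tight set that violates the condition, and let $U$ be its span. Let $g_t$ act by $t$ on $U$ and trivially on a complement. Put $x_i(t)=x_i$ for $i\in J$ and $x_i(t)=g_tx_i$ otherwise. Then

$$p_A(x(t))=t^{\operatorname{rk}J-|A\cap J|}\,p_A(x).$$

Since $J$ is tight, $P(x(t))=P(x)$ for all $P\in R_e$. So $x(0)$ has the same invariants as $x$, and in particular it is semistable. It has fewer bases than $x$, and we conclude by induction. □

A multihomogeneous $\mathrm{SL}_d$-invariant has *length* $b$ if it is a linear combination of products of $b$ brackets. Its degrees in the different vectors need not agree.

**Lemma 4.3.** *Let $x$ be polystable and let $F$ be a multihomogeneous invariant of length $b$ with $F(x)\ne0$. For every $e\ge mb$ there is a product of brackets $Q$ with $Q(x)\ne0$ and $FQ\in R_e$.*

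*Proof.* There are bases $A_1,\dots,A_b$ of $x$ such that $p_{A_1}\cdots p_{A_b}$ has the multidegree of $F$. Form a family of vectors by repeating $x_i$ exactly $u_i:=e-\#\{k:i\in A_k\}\ge0$ times. It has $(er-b)d$ members. It suffices to partition it into $er-b$ independent subfamilies, since these are then bases and we can take the product of their brackets.

By Edmonds' theorem, we need $\sum_{i\in J}u_i\le(er-b)\operatorname{rk}J$ for all $J$. This is clear if $\operatorname{rk}J=d$. For $\operatorname{rk}J\le m$, rewrite it as

$$\sum_{k=1}^b\bigl(\operatorname{rk}J-|A_k\cap J|\bigr)\le e\,(r\operatorname{rk}J-|J|).$$

If $J$ is tight, both sides vanish. Otherwise the left side is at most $mb$ and the right side is at least $e$. □

**4.3. Isolating a configuration.** We say that a multihomogeneous invariant $F$ *isolates* $x$ if $F(x)\ne0$ and $F(x_\sigma)=0$ for all $\sigma\notin\Gamma_x$. We build such invariants from the *cross-ratios*

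$$\frac{p_{Tij}\,p_{Tkl}}{p_{Tik}\,p_{Tjl}},$$

where $|T|=m-1$ and $i,j,k,l$ are distinct indices outside $T$. The number of these functions is at most $6\binom n4\binom{n-4}{m-1}\le n^42^{n-6}$. It is known that they determine a configuration with given bases [Wen91]. We include the argument in order to count how many are needed.

**Lemma 4.4.** *For a semistable $x$ there are at most $n^2/4$ cross-ratios, involving only bases of $x$, with the following property. A configuration that has the same bases as $x$, and the same values of these cross-ratios, is projectively equivalent to $x$.*

*Proof.* Fix a basis $A$ and write $x_j=\sum_{i\in A}a_{ij}x_i$ for $j\notin A$. The nonzero entries $a_{ij}$ are the edges of a bipartite graph. This graph has at most $n^2/4$ edges and depends only on the set of bases. The alternating product of the entries around a cycle does not change when the vectors are rescaled.

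Start with a spanning forest, and repeatedly add a missing edge whose endpoints are closest in the current graph. Together with a shortest path, the new edge forms a cycle that has no chord in the full graph. Two configurations with the same bases can be rescaled so that their entries agree on the forest. If their alternating products also agree on the chosen cycles, then all their entries agree, by induction.

It remains to identify these alternating products with cross-ratios, up to a fixed sign. For a $4$-cycle this is Cramer's rule. In a longer chordless cycle, let $j',i,j,i'$ be consecutive vertices with $i,i'\in A$, and exchange $i$ for $j$ in the basis. The entry $a_{i'j'}=0$ becomes $-a_{i'j}a_{ij'}/a_{ij}$. The other entries between the remaining vertices of the cycle are unchanged. This gives a shorter chordless cycle with the same alternating product up to sign, and we conclude by induction. □

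**Lemma 4.5.** *Every semistable $x$ is isolated by an invariant whose length $b$ satisfies $mb\le2^n(n/2)^7$. If $m=1$, one can take $b\le2(n-3)(n-1)^3$.*

*Proof.* Let $F_0$ be the product of the brackets of all bases of $x$. Each $x_\sigma$ has as many bases as $x$. So $F_0(x_\sigma)=0$ unless the two configurations have the same bases.

Let $V$ be the set of values at $x$ of all cross-ratios that are defined there. Every value of a cross-ratio at some $x_\sigma$ also lies in $V$. For each cross-ratio $u/v$ of Lemma 4.4, multiply $F_0$ by $\prod_c(u-cv)$, where $c$ runs over the elements of $V$ other than $u(x)/v(x)$. The resulting invariant isolates $x$. Its length satisfies

$$b\le2^n+2\cdot\frac{n^2}4\cdot n^42^{n-6}\le2^n\,\frac{n^6}{64}.$$

Since $m\le n/2$, the first claim follows.

Now let $m=1$. If $x$ is supported on two points of $\mathbb P^1$, then $F_0$ isolates $x$ and has length $r^2$. Otherwise we may assume that $x_1,x_2,x_3$ define distinct points. For $j\ge4$, put

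$$u_j=p_{1j}p_{23},\qquad v_j=p_{2j}p_{13},\qquad\text{and}\qquad h_t=\prod_{j\ge4}(u_j-tv_j).$$

Consider the reorderings $x_\sigma$ at which $p_{12}p_{13}p_{23}$ is nonzero. The points $\kappa_j=[u_j:v_j]\in\mathbb P^1$ determine such a configuration up to projective equivalence. The multiset $\{\kappa_j(x_\sigma)\}_{j\ge4}$ depends only on $(\sigma(1),\sigma(2),\sigma(3))$, so at most $n(n-1)(n-2)$ multisets occur.

For general $t,t'$, the ratio $h_t/h_{t'}$ is defined at all these reorderings, depends only on the multiset, and distinguishes the multisets that occur. Let $F_1=\prod_c(h_t-ch_{t'})$, where $c$ runs over its values other than the value at $x$. Let $F_2=\prod_j\prod_{[\alpha:\beta]}(\beta u_j-\alpha v_j)$, where $[\alpha:\beta]$ runs over the points of the multiset of $x$ other than $\kappa_j(x)$. Then $p_{12}p_{13}p_{23}F_1F_2$ isolates $x$. Its length is at most

$$3+2(n-3)\bigl(n(n-1)(n-2)-1\bigr)+2(n-3)(n-4)\le2(n-3)(n-1)^3.\qquad\square$$

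**Proposition 4.6.** *Let $e$ be a multiple of $\Lambda_n$. Suppose that $e\ge2^n(n/2)^7$, or that $m=1$ and $e\ge2(n-3)(n-1)^3$. Then $R_e^{S_n}$ is free.*

*Proof.* By Lemma 4.2, it suffices to find a symmetric invariant that is nonzero at a given polystable $x$. Lemmas 4.5 and 4.3 give an element $P\in R_e$ that isolates $x$. By Lemma 4.1, the value at $x$ of its symmetrization is

$$\sum_{\sigma\in S_n}P(x_\sigma)=\sum_{\sigma\in\Gamma_x}P(x_\sigma)=|\Gamma_x|\,P(x)\ne0.\qquad\square$$

## 5. Conclusion

To finish, we compare the bounds in Proposition 4.6 with $\Lambda_n$ itself.

**Proposition 5.1.** *If $m=1$ or $n\ge300$, then $R_{\Lambda_n}^{S_n}$ is free.*

*Proof.* Suppose first that $n\ge300$. Chebyshev's function satisfies $\vartheta(x)>x(1-1/\log x)$ for $x\ge41$ [RS62, (3.16)]. Therefore

$$\log\Lambda_n\ge\vartheta(n-1)>0.82\,(n-1)>n\log2+7\log(n/2).$$

The last inequality holds at $n=300$, where its two sides are about $245.2$ and $243.0$, and their difference increases from there. So Proposition 4.6 applies.

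Now let $m=1$, so that $n=2r$, and put $b(n)=2(n-3)(n-1)^3$. We have $b(12)=23958<27720=\Lambda_{12}$. For $14\le n\le20$ we have $b(n)\le233206<360360\le\Lambda_n$. For $n>20$ we have $b(n)<2^{n-1}\le\Lambda_n$, using the bound $\operatorname{lcm}(1,\dots,k)\ge2^k$ for $k\ge7$ [Nai82]. So Proposition 4.6 applies whenever $n\ge12$.

For the remaining values of $n$ we use known homogeneous systems of parameters for the invariants of binary forms of degree $n$. The first two are classical, and the last two are in [Shi67] and [BP10]; see also [BDP15, §3].

| $n$ | degrees of a system of parameters | $\Lambda_n$ |
|---|---|---|
| 4 | 2, 3 | 6 |
| 6 | 2, 4, 6, 10 | 60 |
| 8 | 2, 3, 4, 5, 6, 7 | 420 |
| 10 | 2, 4, 6, 6, 8, 9, 10, 14 | 2520 |

An invariant of degree $e$ of the binary form $x_1\cdots x_n$ lies in $R_e^{S_n}$, and a system of parameters has no semistable common zero. Each listed degree divides $\Lambda_n$. Suitable powers of the parameters therefore span a free subspace of $R_{\Lambda_n}^{S_n}$. □

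**5.1. Proof of Theorem 1.2.** The second assertion of (i) follows from Proposition 4.6 and Theorem 1.4. Applying it to two consecutive large multiples of $\Lambda_n$ exhibits $r\Lambda_n\mathbf M$ as a difference of b-free b-divisors, so it is b-Cartier. Part (ii) follows from Proposition 5.1 and Theorem 1.4. Part (iii) was proved in §3.4. □

**5.2. Proof of Theorem 1.1.** Clearly (i) implies (ii).

Assume (ii). By Theorem 1.2(iii) with $m=1$, the integer $I$ is divisible by $rq$ for every $2\le q\le2r-1$. Hence it is divisible by $I(r)$.

Finally, assume (iii). The generic fibre has genus zero or one. In genus zero, $I(r)\mathbf M=r\Lambda_{2r}\mathbf M$ is b-free by Theorem 1.2(ii).

In genus one, $B$ has no horizontal components. Thus $\theta=g\theta_0^{\otimes r}$, where $g\in K^*$ and $\theta_0$ is a regular one-form on the generic fibre. By Lemma 2.1, we have $\mathbf M=\mathbf M_0+\frac1r\operatorname{div}g$, where $\mathbf M_0$ is the moduli part defined by $\theta_0$. The Kodaira–Fujita formula states that $12\mathbf M_0$ is linearly equivalent to the pullback of a point under the $j$-invariant [Fuj86], [PS09, §7]. Since $I(r)$ is divisible by both $12$ and $r$, the b-divisor $I(r)\mathbf M$ is b-free in this case as well. This proves (i). □
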